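# Diagonalizing $*d$: a short proof of the Kirk–Klassen spectral flow theorem

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

When a flat unitary connection on an odd-dimensional manifold is deformed, some eigenvalues of the signature operator may leave zero. At what order do they leave, and in which direction? Kirk and Klassen [KK2] showed that Massey products decide this. We give a short proof of their theorem, based on a single diagonalization.

Let $M$ be a closed oriented Riemannian manifold of dimension $2\ell-1$. Let $P\to M$ be a principal bundle with compact structure group, and let $E$ be the Hermitian bundle associated to a unitary representation. Let
$$A_t=A_0+a_1t+a_2t^2+\cdots,\qquad a_i\in\Omega^1(M;\operatorname{ad}P),$$
be a path of flat connections, where the series converges in every $C^k$ norm for small $t$. Write $d_t$ for the exterior derivative of $A_t$ on $\Omega=\Omega^*(M;E)$, and put $d=d_0$. The odd signature operator acts on even forms by
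$$D_tw=i^\ell(-1)^{k-1}(*d_t-d_t*)w,\qquad w\in\Omega^{2k}.$$
Those of its eigenvalues which vanish at $t=0$ are analytic functions of $t$, and we count them with multiplicity. We write $\alpha\cdot\beta$ for the wedge product combined with the Hermitian metric of $E$, conjugate-linear in $\beta$.

**Theorem** (Kirk–Klassen). *There are cochain complexes $(\mathcal G_n^*,\delta_n)$, with $(\mathcal G_0^*,\delta_0)=(\Omega,d)$ and $\mathcal G^*_{n+1}=H^*(\mathcal G_n^*,\delta_n)$, which have the following properties for every $n\ge1$.*

*(a) A closed homogeneous form $u$ represents a class in $\mathcal G_n$ if and only if $(u,a_1,\dots,a_1)$, with $n$ copies of $a_1$, has an $A_t$-compatible Massey system $\mathcal M$. For any such system, $\delta_n$ is given by the Massey product:*
$$\delta_n[u]=(-1)^{n+1}[\widetilde Q_{\mathcal M}(u,a_1,\dots,a_1)].$$

*(b) The number of eigenvalues of $D_t$ which are $O(t^n)$ is $\sum_{k\text{ even}}\dim\mathcal G_n^k$.*

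*(c) Among these eigenvalues, the number with positive $n$th derivative at $0$ minus the number with negative $n$th derivative is the signature of the Hermitian form*
$$Q_n(v,w)=c_\ell\int_M\delta_nv\cdot w\quad\text{on }\mathcal G_n^{\ell-1},\qquad c_\ell=\begin{cases}1&\ell\text{ even},\\-i&\ell\text{ odd}.\end{cases}$$

In particular, the spectral flow across $t=0$ is $\sum_{n\text{ odd}}\operatorname{sign}Q_n$.

**Note.** The constant printed in the arXiv version of [KK2] is $c_\ell$ for $\ell\equiv0,1\pmod 4$ and $-c_\ell$ otherwise. In section 3 we derive $c_\ell$ and confirm the correction on an example.

Here is the method. Let $\mu$ be the Hodge star, normalized so that $\mu d_t$ is symmetric. We diagonalize $\mu d_t$ rather than $D_t$, and we do so on forms of all degrees at once. This produces orthonormal forms $\varphi_j(t)$ with
$$d_t\varphi_j=\lambda_j\,\mu\varphi_j .$$
The nonzero $\lambda_j$ are exactly the nonzero small eigenvalues of $D_t$. Since the $\mu\varphi_j$ are orthonormal too, this one equation diagonalizes every differential $\delta_n$ and every form $\langle\mu\delta_nv,w\rangle$, and (b) and (c) can be read off. Besides basic elliptic theory, we use only the Hodge theorem at $t=0$ and Rellich's theorem for Hermitian matrices.

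The first-order case of the theorem goes back to [KK1]. The proof in [KK2] builds a Hodge theory on each $\mathcal G_n$ by induction, identifies its harmonic spaces with spaces of eigenvectors by a second induction, and then treats odd and even $\ell$ separately. Farber and Levine [FL] compute the signatures by comparing two linking forms, using a parametrized Hodge decomposition and a de Rham theorem for germs. None of these steps is needed here.

Several of our ingredients are known. The complexes $\mathcal G_n$ form Farber's spectral sequence of a deformation [Fa]. For finite-dimensional complexes, Braverman [Br] describes this spectral sequence by an analytic eigenbasis of the Laplacian, with an induction following [KK2]. The splitting of the signature operator into two pieces with zero product, and the cancellation outside the middle degree, come from [APS, §4]; see also [BK]. Testing approximate solutions against analytic eigenvectors is familiar from the theory of partial signatures [GPP]. The verification of (a) is essentially the computation in [KK2, §6]. Our contribution is the analytic diagonalization of $\mu d_t$ and the direct deduction of (b) and (c) from it.

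In section 1 we diagonalize $\mu d_t$, and in section 2 we construct the complexes. Parts (b) and (c) are proved in section 3, and part (a) in section 4. Section 5, which is not needed for the theorem, recovers the harmonic representatives of [KK2].

## 1. The operator $\mu d$

Give $\Omega$ the inner product $\langle\alpha,\beta\rangle=\int_M\alpha\cdot*\beta$, and define
$$\mu=i^\ell(-1)^{p(p+1)/2}*\quad\text{on }\Omega^p .$$
In odd dimensions $*$ is a unitary involution, and $d_t^*=(-1)^p*d_t*$ on $\Omega^p$. Substituting, one finds that $\mu$ is a unitary involution, that $d_t^*=\mu d_t\mu$, and that $D_t=\mu d_t+d_t\mu$ on even forms. On all of $\Omega$ put
$$S_t=\mu d_t,\qquad S_t'=\mu S_t\mu=d_t\mu,\qquad \widehat D_t=S_t+S_t'=\mu(d_t+d_t^*).$$
The operators $S_t$ and $S'_t$ are symmetric, and flatness gives
$$S_tS_t'=S_t'S_t=0.$$
Hence $\widehat D_t$ is a self-adjoint elliptic operator which commutes with both $S_t$ and $\mu$. It preserves the parity of forms, whereas $\mu$ reverses it. The kernel of $\widehat D_0$ is the space $\mathcal H$ of $d$-harmonic forms. Let $r=\dim\mathcal H$.

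Call a path of smooth forms *analytic* if, in each Sobolev norm, it is a convergent power series near $t=0$. Its Taylor coefficients then lie in every Sobolev space, so they are smooth.

We use Rellich's theorem in the following form [Ka, Ch. II, §6]: *a real-analytic family of Hermitian matrices has, near $t=0$, analytic eigenvalues and an analytic orthonormal basis of corresponding eigenvectors.*

**Proposition 1.1.** *For small $t$ there are analytic orthonormal forms $\varphi_1(t),\dots,\varphi_r(t)$, and real analytic functions $\lambda_1(t),\dots,\lambda_r(t)$ vanishing at $0$, such that:*

1. *the $\varphi_j(0)$ are a basis of $\mathcal H$;*
2. *$S_t\varphi_j=\lambda_j\varphi_j$, or equivalently $d_t\varphi_j=\lambda_j\,\mu\varphi_j$;*
3. *the eigenvalues of $D_t$ which vanish at $t=0$ are the $\lambda_j$ which are not identically zero, together with some copies of the zero function.*

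*Proof.* Choose $\rho>0$ so that $\widehat D_0$ has no nonzero eigenvalue in $[-\rho,\rho]$. The difference $\widehat D_t-\widehat D_0$ has order zero, and is a convergent power series of bounded operators on each Sobolev space. By the Neumann series, so is
$$\Pi_t=\frac1{2\pi i}\oint_{|z|=\rho}(z-\widehat D_t)^{-1}\,dz$$
near $t=0$. For small real $t$, this is the orthogonal projection onto the sum $F_t$ of the eigenspaces of $\widehat D_t$ with eigenvalues in $(-\rho,\rho)$. By continuity, $\dim F_t=r$.

Apply $\Pi_t$ to a basis of $\mathcal H$ and use Gram–Schmidt to get an analytic orthonormal frame of $F_t$. Since $S_t$ commutes with $\widehat D_t$, it preserves $F_t$. Its matrix in this frame is Hermitian, analytic, and zero at $t=0$. Rellich's theorem now gives (1) and (2).

For (3), fix $t$ and a number $\lambda\neq0$. We compute the multiplicity of $\lambda$ for $\widehat D_t|F_t$ in two ways.

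* On $F_t$, the operator $\widehat D_t$ is the sum of $S_t$ and $\mu S_t\mu$, which are conjugate self-adjoint operators with zero product. So the multiplicity is twice that for $S_t|F_t$.
* The even and odd parts of $\widehat D_t|F_t$ are conjugate under $\mu$. So the multiplicity is twice that for $D_t|F_t^{\rm even}$.

Thus $S_t|F_t$ and $D_t|F_t^{\rm even}$ have the same nonzero eigenvalues, with the same multiplicities. For small $t\ne0$, these are the values of those $\lambda_j$ which are not identically zero. ∎

## 2. The cochain complexes

The Taylor series of $d_t$ acts on formal series $\mathbf u=u_0+u_1t+\cdots\in\Omega[[t]]$, and $d_t^2=0$. For $n\geq0$ let
$$\mathcal L_n=\{\mathbf u:\ d_t\mathbf u=O(t^n)\},\qquad \partial_n\mathbf u=\frac{d^n}{dt^n}\Big|_{t=0}d_t\mathbf u\quad(\mathbf u\in\mathcal L_n),$$
and define graded subspaces of $\Omega$ by
$$\mathcal Z_n=\{u_0:\ \mathbf u\in\mathcal L_n\},\qquad \mathcal B_n=\{\partial_n\mathbf u:\ \mathbf u\in\mathcal L_n,\ u_0=0\}.$$

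The elements of $\mathcal L_{n+1}$ with zero constant term are the series $t\mathbf w$ with $\mathbf w\in\mathcal L_n$. Therefore $\mathcal B_{n+1}=\partial_n\mathcal L_n\supseteq\mathcal B_n$. Moreover, $\partial_n\mathbf u$ is the constant term of the series $n!\,t^{-n}d_t\mathbf u$, which $d_t$ annihilates. So every $\mathcal B_m$ lies in every $\mathcal Z_n$:
$$0=\mathcal B_0\subseteq d\Omega=\mathcal B_1\subseteq\mathcal B_2\subseteq\cdots\subseteq\mathcal Z_2\subseteq\mathcal Z_1=\ker d\subseteq\mathcal Z_0=\Omega .$$
Set $\mathcal G_n=\mathcal Z_n/\mathcal B_n$. This space is finite dimensional for $n\ge1$.

**Proposition 2.1.** *The rule $\delta_n[u_0]=[\partial_n\mathbf u]$, for $\mathbf u\in\mathcal L_n$, defines a map $\mathcal G_n\to\mathcal G_n$ of degree one, with kernel $\mathcal Z_{n+1}/\mathcal B_n$ and image $\mathcal B_{n+1}/\mathcal B_n$. Hence $\delta_n^2=0$, and the cohomology of $\delta_n$ is $\mathcal G_{n+1}$.*

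*Proof.* By the definition of $\mathcal B_n$, the class $[\partial_n\mathbf u]$ depends only on $u_0$. We get a linear map $\mathcal Z_n\to\mathcal G_n$ with image $\mathcal B_{n+1}/\mathcal B_n$. It kills $u_0$ exactly when $\mathbf u$ can be changed within $\mathcal L_n$, keeping its constant term, so that $\partial_n\mathbf u=0$. This says that $u_0\in\mathcal Z_{n+1}$. Finally, $\mathcal Z_{n+1}$ contains $\mathcal B_{n+1}$, and hence $\mathcal B_n$. ∎

For $n\ge1$ we may truncate $\mathbf u$ to degree $n-1$ in $t$ without leaving $\mathcal L_n$. So these are the complexes of [KK2].

## 3. Derivatives of the eigenvalues

Fix $n\ge1$. Extend the inner product to formal series, treating $t$ as real. Since $S_t=\mu d_t$ is symmetric, for $\mathbf u,\mathbf w\in\mathcal L_n$ we have
$$\langle\mu\,\partial_n\mathbf u,w_0\rangle=\frac{d^n}{dt^n}\Big|_{t=0}\langle S_t\mathbf u,\mathbf w\rangle=\langle u_0,\mu\,\partial_n\mathbf w\rangle .\tag{3.1}$$
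The left side involves $\mathbf w$ only through $w_0$, and the right side involves $\mathbf u$ only through $u_0$. So (3.1) defines a Hermitian form $q_n(u_0,w_0)$ on $\mathcal Z_n$.

If $u_0\in\mathcal Z_{n+1}$, we can choose $\mathbf u$ with $\partial_n\mathbf u=0$. Thus $q_n$ descends to $\mathcal Z_n/\mathcal Z_{n+1}$, and in particular to $\mathcal G_n$, where it is given by $q_n(v,w)=\langle\mu\delta_nv,w\rangle$.

**Proposition 3.1.** *We have*
$$\mathcal Z_n=d\Omega\oplus\operatorname{span}\{\varphi_j(0):\lambda_j=O(t^n)\}.$$
*Consequently, the $\varphi_j(0)$ for which $\lambda_j$ has a zero of order exactly $n$ are a basis of $\mathcal Z_n/\mathcal Z_{n+1}$. In this basis $q_n$ is diagonal, with entries $\lambda_j^{(n)}(0)$.*

*Proof.* If $\lambda_j=O(t^n)$, then the Taylor series of $\varphi_j$ lies in $\mathcal L_n$, because $d_t\varphi_j=\lambda_j\mu\varphi_j$. This proves $\supseteq$.

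Conversely, let $\mathbf u\in\mathcal L_n$. Then $u_0$ is closed, so by the Hodge theorem it differs from $\sum_j\langle u_0,\varphi_j(0)\rangle\varphi_j(0)$ by an exact form. Now
$$\lambda_j\langle\mathbf u,\varphi_j\rangle=\langle\mathbf u,S_t\varphi_j\rangle=\langle S_t\mathbf u,\varphi_j\rangle=O(t^n).$$
Hence $\langle u_0,\varphi_j(0)\rangle=0$ unless $\lambda_j=O(t^n)$. This proves $\subseteq$.

The last assertion is (3.1) applied to $\langle S_t\varphi_j,\varphi_k\rangle$, which equals $\lambda_j$ for $j=k$ and $0$ otherwise. ∎

*Proof of (b).* Let $N_n$ be the number of eigenvalues of $D_t$ which are $O(t^n)$. By the Hodge theorem, $N_1=\dim\ker D_0=\dim\mathcal G_1^{\rm even}$. By Propositions 1.1(3), 3.1 and 2.1,
$$N_n-N_{n+1}=\dim\mathcal Z_n/\mathcal Z_{n+1}=\operatorname{rank}\delta_n .$$
On passing from $\mathcal G_n^{\rm even}$ to $\mathcal G_{n+1}^{\rm even}$, the dimension drops by the rank of $\delta_n$ on even classes plus its rank on odd classes. This is also $\operatorname{rank}\delta_n$. Therefore $N_n=\dim\mathcal G_n^{\rm even}$ for all $n\geq 1$. ∎

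*Proof of (c).* By Propositions 1.1(3) and 3.1, the signed count in (c) is the signature of $q_n$ on $\mathcal Z_n/\mathcal Z_{n+1}$. This equals its signature on $\mathcal G_n$.

The form $q_n$ pairs $\mathcal G_n^p$ only with $\mathcal G_n^{2\ell-2-p}$. So $\mathcal G_n$ is the $q_n$-orthogonal sum of $\mathcal G_n^{\ell-1}$ and $\mathcal G_n^{<\ell-1}\oplus\mathcal G_n^{>\ell-1}$. On the second summand, the map $(x,y)\mapsto(x,-y)$ carries $q_n$ to $-q_n$, so the signature there is zero.

On $\ell$-forms we have $\mu=i^\ell(-1)^{\ell(\ell+1)/2}*=c_\ell\,*$. Hence for $v,w\in\mathcal G_n^{\ell-1}$,
$$q_n(v,w)=c_\ell\langle*\delta_nv,w\rangle=c_\ell\int_M\delta_nv\cdot w=Q_n(v,w).$$
Thus $Q_n$ is well defined and Hermitian, and it has the required signature. ∎

**Note.** To check the constant, take $M=S^1\times\mathbb{CP}^2$ with the product metric, so that $\ell=3$. Orient $M$ by $d\theta\wedge\omega^2$, where $\omega$ is the Kähler form. On the trivial line bundle let $d_t=d+it\,d\theta$. Then
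$$D_t\omega=t\omega,\qquad D_t1=-t\,\omega^2/2,\qquad D_t(\omega^2/2)=-t .$$
The small eigenvalues are $t,t,-t$, with signed count $+1$. The space $\mathcal G_1^2$ is spanned by $\omega$, and $\int\delta_1\omega\cdot\omega=i\int d\theta\wedge\omega^2$. So the constant must be $-i$ rather than $+i$.

## 4. Massey products

We use Retakh's definition [Re], with the conventions of [KK2]. Let $x_1,\dots,x_m$ be homogeneous cocycles in a differential graded Lie algebra, and write $\bar x=(-1)^{|x|+1}x$.

A *Massey system* $\mathcal M$ assigns to each nonempty proper subset $I\subset\{1,\dots,m\}$ an element $u_I$ of degree $1+\sum_{i\in I}(|x_i|-1)$. One requires $u_{\{i\}}=x_i$, and $du_I=R_I$ for $|I|>1$, where
$$R_I=\sum_{\substack{I=J\sqcup K\\ \min I\in J,\ K\neq\emptyset}}(-1)^{\varepsilon(J,K)}[\bar u_J,u_K],\qquad \varepsilon(J,K)=\sum_{\substack{j\in J,\ k\in K\\ k<j}}(|x_j|+1)(|x_k|+1).$$
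The associated Massey product is represented by $\widetilde Q_{\mathcal M}(x_1,\dots,x_m)=R_{\{1,\dots,m\}}$.

Our Lie algebra is the semidirect sum $\Omega^*(M;\operatorname{ad}P)\oplus\Omega$, with the differential given by $A_0$. Here $\Omega$ is an abelian ideal, and $[b,x]=bx$ is the action of an $\operatorname{ad}P$-valued form $b$ on $x\in\Omega$. This covers both the adjoint bundle of [KK2, §6] and the general bundles of [KK2, §7]. Graded antisymmetry gives
$$[\bar x,b]=bx\qquad\text{when }|b|=1.\tag{4.1}$$

Let $u\in\Omega^p$ be closed. A Massey system for $(u,a_1,\dots,a_1)$, with $n$ copies of $a_1$, is *$A_t$-compatible* if two conditions hold:

* $u_I=(-1)^{k+1}k!\,a_k$ whenever $1\notin I$ and $|I|=k$;
* for $1\in I$, the element $u_I$ lies in $\Omega^p$ and depends only on $|I|$.

In the second case we write $u_I=(-1)^kk!\,u_k$, where $|I|=k+1$. The data of a compatible system are thus recorded by a polynomial $\mathbf u=u+u_1t+\dots+u_{n-1}t^{n-1}$ with coefficients in $\Omega^p$.

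**Proposition 4.1.** *These data form a Massey system if and only if $\mathbf u\in\mathcal L_n$. In that case $\widetilde Q_{\mathcal M}(u,a_1,\dots,a_1)=(-1)^{n+1}\partial_n\mathbf u$.*

*Proof.* The set $K$ never contains the index $1$, so every $\varepsilon(J,K)$ is even.

Suppose $1\notin I$ and $|I|=k\ge2$. There are $\binom{k-1}{i}$ choices of $K$ with $|K|=i$, and the bracket is symmetric on $1$-forms. Hence
$$R_I=(-1)^k(k-1)!\sum_{i=1}^{k-1}(k-i)[a_{k-i},a_i]=(-1)^k\frac{k!}2\sum_{i=1}^{k-1}[a_{k-i},a_i].$$
Flatness of $A_t$ says that $da_k=-\frac12\sum_i[a_{k-i},a_i]$. So the equation $du_I=R_I$ holds automatically.

Suppose $1\in I$ and $|I|=k+1\geq2$. Now there are $\binom ki$ choices of $K$ with $|K|=i$, and (4.1) gives
$$R_I=(-1)^{k+1}k!\sum_{i=1}^ka_iu_{k-i}.$$
For $k<n$, the equation $du_I=R_I$ therefore reads $du_k+\sum_{i=1}^ka_iu_{k-i}=0$. This says that the coefficient of $t^k$ in $d_t\mathbf u$ vanishes. For $k=n$, the displayed expression is $(-1)^{n+1}\partial_n\mathbf u$. ∎

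A form $u\in\Omega^p$ lies in $\mathcal Z_n$ exactly when it is the constant term of such a polynomial in $\mathcal L_n$: given any series in $\mathcal L_n$ starting with $u$, take its $p$-form component and truncate. Part (a) now follows from Proposition 2.1, and the proof of the theorem is complete.

## 5. Harmonic representatives

The metric-dependent refinements in [KK2] follow from the same diagonalization. Since $d_t^*=\mu d_t\mu$, the analogue of $\mathcal Z_n$ for $d_t^*$ is $\mathcal Z_n^*=\mu\mathcal Z_n$. Put $\mathcal H_n=\mathcal Z_n\cap\mathcal Z_n^*$.

**Proposition 5.1.** *For $n\ge1$ there is an orthogonal decomposition $\Omega=\mathcal B_n\oplus\mathcal Z_n^*$. Hence $\mathcal H_n\to\mathcal G_n$ is an isomorphism of graded spaces.*

*Proof.* If $\lambda_j$ has a zero of order $m$, then $\delta_m[\varphi_j(0)]=\lambda_j^{(m)}(0)[\mu\varphi_j(0)]$. By Propositions 2.1 and 3.1, these classes span $\mathcal B_{m+1}/\mathcal B_m$. Thus
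$$\mathcal B_n=d\Omega\oplus\operatorname{span}\{\mu\varphi_j(0):\lambda_j\ne O(t^n)\},$$
$$\mathcal Z_n^*=d^*\Omega\oplus\operatorname{span}\{\mu\varphi_j(0):\lambda_j=O(t^n)\}.$$
The $\mu\varphi_j(0)$ are an orthonormal basis of $\mathcal H$, so the Hodge theorem gives the decomposition. Since $\mathcal B_n\subseteq\mathcal Z_n$, it follows that $\mathcal Z_n=\mathcal B_n\oplus\mathcal H_n$. ∎

For the de Rham complex, this answers the question raised at the end of [KK2, §4] of whether $\mathcal Z_n^*=\mathcal B_n^\perp$ for all $n$.

Finally, apply Rellich's theorem to $D_t|F_t^{\rm even}$, obtaining analytic orthonormal eigenforms $\psi_\alpha(t)$ with eigenvalues $\nu_\alpha(t)$.

**Proposition 5.2.** *For $n\geq1$, the $\psi_\alpha(0)$ with $\nu_\alpha=O(t^n)$ are a basis of $\mathcal H_n^{\rm even}$. In this basis the form $q_n(v,w)+q_n(\mu v,\mu w)$ is diagonal, with entries $\nu_\alpha^{(n)}(0)$.*

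*Proof.* The images of $S_t$ and $S_t'$ are orthogonal, so $\nu_\alpha^2=\|d_t\psi_\alpha\|^2+\|d_t\mu\psi_\alpha\|^2$. If $\nu_\alpha=O(t^n)$, then $\psi_\alpha$ and $\mu\psi_\alpha$ both lie in $\mathcal L_n$, and so $\psi_\alpha(0)\in\mathcal H_n$. By (b) and Proposition 5.1, these vectors are a basis of $\mathcal H_n^{\rm even}$. Now apply (3.1) to
$$\langle D_t\psi_\alpha,\psi_\beta\rangle=\langle S_t\psi_\alpha,\psi_\beta\rangle+\langle S_t\mu\psi_\alpha,\mu\psi_\beta\rangle .\qquad∎$$
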